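\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dem}{\mathbf{d}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}

\title{Tight Bounds for $(1+\eps)$-Approximate Flow Sparsifiers\\ of Quasi-Bipartite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flow sparsifier of quality $q$ for a network $G$ with $k$ terminals is a network that routes the same multicommodity demands between the terminals, up to factor $q$. Andoni, Gupta and Krauthgamer proved that if $G$ is quasi-bipartite, then quality $1+\eps$ is achievable with $\tilde O(k^7/\eps^3)$ vertices. We show that the optimal number of vertices is $\Theta(k^2/\eps^2)$ throughout the range $k^{-O(1)}\le\eps\le 1-\Omega(1)$. More precisely:
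\begin{itemize}
\item Every quasi-bipartite network has a sparsifier of quality $1+\eps$ with $O(k^2/\eps^2)$ vertices, which is a reweighted subgraph.
\item For every fixed $q<2$, quality $q$ requires $\Omega(k^2)$ vertices. This threshold is sharp, since $k$ vertices are known to suffice for $q=2$.
\item For all $2^{-\sqrt k}\le\eps\le\frac12$, quality $1+\eps$ requires $\Omega(k^2/\eps^{2-O(1/\log k)})$ vertices.
\end{itemize}
The lower bounds hold for arbitrary sparsifiers, which need not be quasi-bipartite, subgraphs of $G$, or contractions of $G$.
\end{abstract}

\section{Introduction}\label{sec:intro}

When only $k$ vertices of a large network $G$, its \emph{terminals}, send and receive traffic, one would like to replace $G$ by a network whose size is governed by $k$. This leads to the cut and flow sparsifiers of \cite{HKNR98,Moitra09,LM10}. A network $H$ containing the terminals is a \emph{flow sparsifier of quality $q$} if it routes every terminal demand that $G$ routes, and $G$ routes with congestion $q$ every terminal demand that $H$ routes. Its size is its number of vertices. A \emph{cut sparsifier} only has to preserve the minimum cuts between complementary sets of terminals.

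A basic test case is the family of \emph{quasi-bipartite} networks, in which no edge joins two non-terminals. Exact sparsifiers for this family need $2^{\Omega(k)}$ vertices \cite{KRTV12,KR13}. The main theorem of Andoni, Gupta and Krauthgamer \cite[Theorem 6.2]{AGK14} is that $\tilde O(k^7/\eps^3)$ vertices suffice for quality $1+\eps$. We ask: \emph{how many vertices are really needed?}

Later work addressed neighboring questions. For quasi-bipartite networks, Goranci and R\"acke \cite{GR16} obtained quality $2$ with no non-terminals at all, and Das, Kumar and Vaz \cite{DKV24} obtained quality $1$ with size $3^{k^3}$. For \emph{cut} sparsifiers of quality $1+\eps$, the size dropped to $\tilde O(k/\eps^2)$ through the theorem of Jambulapati, Lee, Liu and Sidford on sums of norms \cite{JLLS23}; see \cite{CT25}. We know of no stated improvement of the bound of \cite{AGK14} for flows, although $\tilde O(k^2/\eps^2)$ can be derived from \cite{JLLS23}, as we explain in Section~\ref{sec:extensions}.

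Much less is known about lower bounds, even for general networks. Krauthgamer and Mosenzon \cite{KM23} showed that exact flow sparsifiers can require unbounded size, and their bound for quality $1+\eps$ is linear in $k$. The stronger bounds of Chen and Tan \cite{CT24,CT25} and of Chen, Tan and Yang \cite{CTY26} concern sparsifiers built by contraction. This restriction matters: for quasi-bipartite networks, contraction needs $k^{\tilde\Omega(1/\eps)}$ vertices \cite{CT25}, far more than sampling does. To our knowledge, no lower bound superlinear in $k$ was known for unrestricted flow sparsifiers of any fixed quality $q>1$.

\subsection{Results}

Let $\size(k,q)$ be the least $N$ such that every quasi-bipartite $k$-terminal network has a flow sparsifier of quality $q$ with at most $N$ vertices. Our main result is that for all fixed $a,\eta>0$,
\begin{equation}\label{eq:main}
 \size(k,1+\eps)=\Theta(k^2/\eps^2)\qquad\text{whenever } k^{-a}\le\eps\le1-\eta .
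\end{equation}
It combines three theorems.
\begin{itemize}
\item For every $0<\eps\le1$ we have $\size(k,1+\eps)=O(k^2/\eps^2)$. (See Theorem~\ref{thm:upper}.)
\item For every $0<\eta\le 1$ we have $\size(k,2-\eta)=\Omega(\eta^{12}k^2)$. As $\size(k,2)=k$ by \cite{GR16}, the size jumps from quadratic to linear exactly at quality $2$. For fixed $1<q<2$, flows thus need quadratically more vertices than cuts, up to logarithmic factors. (See Theorem~\ref{thm:threshold}.)
\item For every $2^{-\sqrt k}\le\eps\le\frac12$ we have $\size(k,1+\eps)=\Omega(\eps^{O(1/\log k)}\cdot k^2/\eps^2)$. The first factor is bounded below by a constant when $\eps\ge k^{-a}$. (See Theorem~\ref{thm:eps}.)
\end{itemize}
The upper bound is existential, and the polynomial-time version in Section~\ref{sec:extensions} loses logarithmic factors. We have not optimized the exponent of $\eta$.

\subsection{Techniques}

Each of the three theorems rests on its own technique.
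\begin{enumerate}
\item \emph{Volume.} The demands routable along two-hop paths form a Minkowski sum in dimension $\binom k2$, with one summand per non-terminal. We sparsify this sum by the method that Reis and Rothvoss \cite{RR26} recently developed for sums of segments. The hard steps here are theirs. Passing from segments to general summands takes one classical fact of convex geometry. We recall this extension being announced elsewhere for sums of seminorms, though we cannot supply a reference, so we prove it and claim no priority for it.
\item \emph{Iterated metrics.} By LP duality, a good sparsifier $H$ admits cheap edge lengths for every distance requirement that is cheap in $G$. We choose a sequence of requirements adaptively, each time separating all terminals that were previously close to a common vertex of $H$. If $H$ has $o(k^2)$ vertices, this costs almost nothing in $G$. Yet averaging the resulting lengths shows that it nearly doubles the cost in $H$.
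\item \emph{Extraction.} For a suitable $G$, we show that every sparsifier with $N$ vertices can simulate a weighted collection of at most $N$ stars of $G$, of almost full total weight. A discrepancy argument then bounds $N$ from below.
\end{enumerate}
The last two techniques are the main contribution of this paper. Note that a network on $k$ vertices already has $\binom k2$ capacities, so counting parameters does not separate $k$ vertices from $k^2$. We must instead limit what edges between non-terminals can accomplish.

\subsection{Outline of the Extraction Argument}

Take four groups of $k/4$ terminals, and let $G$ have one star for every choice of a terminal from each group. Require distance $1$ between groups and distance $2$ inside a group. Each of the three ways to pair up the groups gives a demand that is optimal for this requirement. Hence, under optimal edge lengths in $H$, all three flows use nearly shortest paths, and each of them nearly saturates almost all of $H$.

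A typical flow path from $a$ to $b$ therefore shares edges with paths from $a$ to each of the other two groups. This forces its middle portion to be at distance less than $1$ from one terminal of every group. No vertex is that close to two terminals of one group, so the middle portion names a unique star of $G$. At most $N$ stars are named, and we show that each of them can choose its pairing independently of the others.

Now view a star $(a,b,c,d)$ as an edge between the pairs $(a,b)$ and $(c,d)$. The named stars form a weighted bipartite graph with $\Theta(k^2)$ vertices and at most $N$ edges, which must approximate the complete bipartite graph within $O(\eps)$ on every rectangle. For $\eps\ge1/k$, this needs $\Omega(k^2/\eps^2)$ edges. Smaller $\eps$ is handled by using more groups.

Locating non-terminals by forcing flow onto nearly shortest paths is in the spirit of \cite{KM23,CT24}. The final step is the random-signs argument of Erd\H os and Spencer \cite{ES72}, and parallels the $\Omega(n/\eps^2)$ lower bound for edge sparsifiers \cite{ACKQWZ16}.

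\section{Preliminaries}\label{sec:prelims}

A \emph{$k$-terminal network} is an undirected graph $G=(V,E,c)$ with capacities $c_e\ge0$ and a set $T\subseteq V$ of $k\ge2$ terminals. Its \emph{demand polytope} $\D(G)\subseteq\R_+^{\binom T2}$ consists of the demands that have a fractional routing within the capacities. A network $H$ with the same terminals is a flow sparsifier of quality $q$ if $\D(G)\subseteq\D(H)\subseteq q\,\D(G)$. The function $\size(k,q)$ is nondecreasing in $k$, because new terminals can be attached as leaves to an old one. We write $x_+=\max\{x,0\}$, and logarithms are to base $2$.

\paragraph{Duality.}
For $\delta\in\R_+^{\binom T2}$, let $F_G(\delta)=\max\{\ip{\delta}{\dem}:\dem\in\D(G)\}$. Edge lengths $\ell\in\R_+^E$ are \emph{$\delta$-feasible} if their shortest-path distances satisfy $\dist_\ell(s,t)\ge\delta_{st}$ for all distinct $s,t\in T$. Put $\cost(\ell)=\sum_e c_e\ell_e$. LP duality for the path formulation of flow gives
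\begin{equation}\label{eq:dual}
 F_G(\delta)=\min\{\cost(\ell):\ \ell\text{ is $\delta$-feasible}\}.
\end{equation}
If $H$ is a sparsifier of quality $q$, then $F_H(\delta)\le qF_G(\delta)$ for all $\delta$.

\paragraph{Splicing.}
A path is \emph{terminal-free} if none of its internal vertices is a terminal.

\begin{lemma}[{\cite[Lemma 5.1]{AGK14}}]\label{lem:splice}
Let $G_1,G_2$ have the same terminals and let $\rho\ge1$. If $\rho\,\D(G_2)$ contains every demand that $G_1$ routes along terminal-free paths, then it contains $\D(G_1)$.
\end{lemma}

\paragraph{Star networks.}
Our hard instances have the following form. The terminals are divided into \emph{parts} $T_1,\dots,T_r$. For certain tuples $\tau\in T_1\times\dots\times T_r$ there is a \emph{star}, namely a non-terminal adjacent to $\tau_1,\dots,\tau_r$, and there are no other edges. A path between terminals then has either two edges or at least four, which proves the next lemma.

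\begin{lemma}\label{lem:local}
In a star network, suppose all entries of $\delta$ are at most $2$ and all entries of $\ell$ are at least $\frac12$. If $\ell_{vs}+\ell_{vt}\ge\delta_{st}$ for every non-terminal $v$ and distinct neighbors $s,t$ of $v$, then $\ell$ is $\delta$-feasible.
\end{lemma}

\section{A Volume Approach for the Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $0<\eps\le1$, every quasi-bipartite $k$-terminal network $G$ has a flow sparsifier of quality $1+\eps$ with $O(k^2/\eps^2)$ vertices. It is obtained by deleting some non-terminals and scaling the edges at each remaining one by a common factor.
\end{theorem}

We deduce the theorem from the following proposition. A set $K$ is \emph{symmetric} if $K=-K$.

\begin{prop}\label{prop:mink}
Let $K_1,\dots,K_m\subseteq\R^n$ be symmetric polytopes with Minkowski sum $K$, and let $0<\eps\le1$. There is $w\in\R_+^m$ with $O(n/\eps^2)$ nonzero entries such that $K\subseteq\sum_iw_iK_i\subseteq(1+\eps)K$.
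\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For a non-terminal $v$, let $D_v$ be the set of demands routable along terminal-free paths through $v$. It is a down-monotone polytope in $\R_+^{\binom T2}$. Hence $K_v=\{y:|y|\in D_v\}$ is a symmetric polytope, where absolute values are taken coordinatewise. For any $w\ge0$,
\begin{equation}\label{eq:orthant}
 \Big(\sum_vw_vK_v\Big)\cap\R_+^{\binom T2}=\sum_vw_vD_v .
\end{equation}
Indeed, if $0\le y=\sum_vw_vy_v$ with $y_v\in K_v$, then $y\le\sum_vw_v|y_v|$, and we can decrease the coordinates of the vectors $|y_v|\in D_v$ until equality holds. The other inclusion is trivial.

Apply Proposition~\ref{prop:mink} to the polytopes $K_v$, with $n=\binom k2$. Form $H$ by multiplying the capacities at each $v$ by $w_v$, and deleting $v$ if $w_v=0$. Let $D_0$ be the set of demands routable along single edges between terminals. The demands with terminal-free routings form the set $D_0+\sum_vD_v$ in $G$, and the set $D_0+\sum_vw_vD_v$ in $H$. By \eqref{eq:orthant}, the second set contains the first and is contained in $1+\eps$ times the first. Two applications of Lemma~\ref{lem:splice} give $\D(G)\subseteq\D(H)\subseteq(1+\eps)\D(G)$.
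\end{proof}

\subsection{Sparsifying a Minkowski Sum}

We use two results of Reis and Rothvoss. A function is \emph{separately convex} if it is convex in each variable when the others are fixed. For $P\subseteq\R^m$ and $S\subseteq[m]$, let $P_S\subseteq\R^S$ be the section of $P$ in which the coordinates outside $S$ vanish.

\begin{theorem}[{\cite[Section 4]{RR26}}]\label{thm:RR1}
Let $f:[-1,1]^m\to\R_+$ be separately convex and positive on $[-1,0)^m$, and suppose $f(\rho x)=\rho^nf(x)$ for all $x$ and all $\rho\in[0,1]$. Then a uniformly random $x\in[-1,1]^m$ has $f(x)>0$ with probability at least $e^{-2n}$.
\end{theorem}

\begin{theorem}[{\cite[Sections 2 and 5]{RR26}}]\label{thm:RR2}
Let $p,\alpha\in(0,\frac12]$ and $m\ge\log(1/p)/\alpha^2$. Let $P$ be a convex body with $[-\alpha,\alpha]^m\subseteq P\subseteq[-1,1]^m$ and $\vol(P_S)\ge p\,2^{|S|}$ for all $S\subseteq[m]$. Then $\vol(P\cap-P)\ge2^{-5m}$. Consequently, for an absolute constant $C_1$, some $x\in C_1(P\cap-P)\cap[-1,1]^m$ has at least $m/2$ coordinates in $\{-1,1\}$.
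\end{theorem}

Write $\sigma_L(u)=\max_{y\in L}\ip uy$ and $Q\ominus L=\{y:y+L\subseteq Q\}$, so that $Q\ominus(L+L')=(Q\ominus L)\ominus L'$. The next lemma is a classical property of inner parallel bodies. It replaces the corresponding lemma for segments in \cite{RR26}.

\begin{lemma}\label{lem:erosion}
Let $Q\subseteq\R^n$ be a possibly empty polytope and $L\ne\{0\}$ a symmetric polytope. Then $t\mapsto\vol(Q\ominus tL)$ is convex on $[0,\infty)$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has nonempty interior. Write $Q=\{y:\ip{u_j}y\le b_j\ \forall j\}$ with distinct unit vectors $u_j$. Then $Q_t:=Q\ominus tL=\{y:\ip{u_j}y\le b_j-t\sigma_L(u_j)\ \forall j\}$. These polytopes shrink as $t$ grows, and have nonempty interior exactly on an interval $[0,t^*)$. Let $A_j(t)$ be the $(n-1)$-dimensional volume of the face of $Q_t$ on which constraint $j$ is tight. On $[0,t^*)$, the standard formulas for the variation of volume and for the mixed volume $V$ (see \cite[Chapters 5 and 7]{Schneider14}) give
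\[
 \frac{d}{dt}\vol(Q_t)=-\sum_j\sigma_L(u_j)A_j(t)=-n\,V(Q_t,\dots,Q_t,L).
\]
Mixed volumes are nonnegative and monotone under inclusion, so this derivative is nonpositive and nondecreasing. Since $Q_{t^*}=\bigcap_{t<t^*}Q_t$, the volume tends to $0$ at $t^*$, and it stays $0$ afterwards.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mink}]
Discard summands equal to $\{0\}$ and write $\sigma_i=\sigma_{K_i}\ge0$. Suppose $m\ge12n$, put $\alpha=\sqrt{3n/m}\le\frac12$, and define
\[
 P=\Big\{x\in[-1,1]^m:\ \sum_ix_i\sigma_i(u)\le\alpha\,\sigma_K(u)\ \text{ for all }u\in\R^n\Big\}.
\]
This convex body contains $[-\alpha,\alpha]^m$. Fix a nonempty $S\subseteq[m]$, and work in the span of $\sum_{i\in S}K_i$, whose dimension is some $n'\le n$. For $x\in[-1,1]^S$, let $f(x)$ be the $n'$-dimensional volume of
\[
 \Big(\sum_{i\in S}K_i\Big)\ominus\sum_{i\in S}(1+x_i)K_i
 =\Big\{y:\ \ip uy\le-\sum_{i\in S}x_i\sigma_i(u)\ \text{ for all }u\Big\}.
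\]
By the left-hand form and Lemma~\ref{lem:erosion}, $f$ is separately convex. By the right-hand form, $f$ is homogeneous of degree $n'$ and positive on $[-1,0)^S$. If $f(x)>0$, then this symmetric convex set contains $0$, and so $x\in P_S$. Theorem~\ref{thm:RR1} thus gives $\vol(P_S)\ge e^{-2n}2^{|S|}$.

Since $\log(e^{2n})\le3n=\alpha^2m$, Theorem~\ref{thm:RR2} applies with $p=e^{-2n}$. After possibly negating the point it provides, we have $x\in[-1,1]^m$ with at least $m/4$ coordinates equal to $-1$, and with $|\sum_ix_i\sigma_i|\le C_1\alpha\,\sigma_K$. Replacing each $K_i$ by $(1+x_i)K_i$ removes a quarter of the summands, and changes the support function of the sum pointwise by a factor in $[1-C_1\alpha,1+C_1\alpha]$.

Repeat this step as long as more than $Cn/\eps^2$ summands remain. The successive values of $\alpha$ grow by factors of at least $\sqrt{4/3}$ and never exceed $\eps\sqrt{3/C}$. For a large constant $C$, the errors $C_1\alpha$ therefore add up to at most $\eps/8$. The final sum lies between $(1-\eps/8)K$ and $e^{\eps/8}K$, and dividing all weights by $1-\eps/8$ completes the proof.
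\end{proof}

\subsection{Two Extensions}\label{sec:extensions}

\paragraph{More general graphs.}
The proof of Theorem~\ref{thm:upper} applies verbatim to any network $G$ if $v$ ranges over the connected components of $G-T$. It retains $O(k^2/\eps^2)$ components. In the setting of \cite[Section 6.3]{AGK14}, where each component has at most $b$ vertices, the size is thus $O(bk^2/\eps^2)$.

\paragraph{Polynomial time.}
By \cite{JLLS23}, a sum of seminorms on $\R^n$ is approximated within $1\pm\eps$ by a nonnegative reweighting with $O(\eps^{-2}n\log(n/\eps)(\log n)^{2.5})$ terms. Given evaluation oracles, the weights can be found in randomized polynomial time if the sum is $\mathrm{poly}(n)$-equivalent to the Euclidean norm. This can replace Proposition~\ref{prop:mink}, since each $\sigma_{K_v}$ is a seminorm computed by a linear program. Their sum is invariant under sign changes of coordinates. It therefore lies between $\|\cdot\|_\infty$ and $\|\cdot\|_1$ once we drop the coordinates on which it vanishes and rescale the others. We obtain size $\tilde O(k^2/\eps^2)$ in randomized polynomial time.

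\section{The Iterated-Metric Method: Every Quality Below 2}\label{sec:threshold}

\begin{theorem}\label{thm:threshold}
For all $k\ge2$ and $0<\eta\le1$, we have $\size(k,2-\eta)=\Omega(\eta^{12}k^2)$.
\end{theorem}

\begin{proof}
Let $L=\lceil7/\eta\rceil$ and $r=2L^3+2$. We prove the lower bound $k^2/(4L^3r^3)$. It is less than $k$ when $k<2r^2$, so assume $k\ge2r^2$, and choose a prime $p\in[k/(2r),k/r]$. Then $p\ge r$.

Let $G$ be the star network with parts $T_i=\{i\}\times\Z_p$ for $i\in[r]$, and with a unit-capacity star on the tuple $((i,a+bi))_{i\in[r]}$ for each $(a,b)\in\Z_p^2$. It has at most $k$ terminals, and any two terminals from different parts lie in exactly one star. Put $W=p^2r/2$. Let $H$ be a sparsifier of quality $q$ with $N\le p^2/(L^3r)$ vertices. It suffices to show that $q>2-\eta$.

\paragraph{Choosing the metrics.}
For $j=1,\dots,L$ we define edge lengths $\ell^j$ in $H$, together with the sets
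\[
 C_j(v)=\{t\in T:\dist_{\ell^j}(v,t)<1\},\qquad U_j(v)=\bigcup_{i<j}C_i(v)\qquad(v\in V(H)).
\]
Set $\delta^j_{st}=2$ if $s,t$ lie in the same part, or if $s,t\in U_j(v)$ for some $v\in V(H)$. Set $\delta^j_{st}=1$ otherwise. Let $\ell^j$ be $\delta^j$-feasible lengths in $H$ of minimum cost. Two terminals in $C_j(v)$ are at $\ell^j$-distance less than $2$, and therefore
\begin{equation}\label{eq:Cj}
 |C_j(v)|\le r\qquad\text{and}\qquad|C_j(v)\cap U_j(v)|\le1 .
\end{equation}
In particular $|U_j(v)|\le Lr$, so at most $N(Lr)^2/2\le W/L$ pairs from different parts have $\delta^j_{st}=2$. In $G$, give every edge length $\frac12$, at total cost $W$. For each of these pairs $\{s,t\}$, add $1$ to the length of the edge at $s$ in the star containing both $s$ and $t$. Lemma~\ref{lem:local} shows that $F_G(\delta^j)\le(1+1/L)W$. Hence the average $\bar\ell=\frac1L\sum_j\ell^j$ satisfies
\begin{equation}\label{eq:avg}
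 \cost(\bar\ell)\le q(1+1/L)W .
\end{equation}

\paragraph{Sparse potentials.}
For $t\in T$ and $v\in V(H)$, define
\[
 \psi_t(v)=\frac1L\Big(\sum_{j=1}^L\big(1-\dist_{\ell^j}(v,t)\big)_+-1\Big)_+ .
\]
Then $\psi_t(t)=1-1/L$, and $\psi_t$ vanishes at all other terminals. Also $|\psi_t(u)-\psi_t(v)|\le\bar\ell_e$ for every edge $e=uv$. Let $R(v)=\{t:\psi_t(v)>0\}$. A terminal of $R(v)$ belongs to $C_j(v)$ for at least two values of $j$, and thus to $C_j(v)\cap U_j(v)$ for some $j$. By \eqref{eq:Cj}, $|R(v)|\le L$. The point is that this bound is much smaller than $r$.

\paragraph{A random demand.}
Choose a uniformly random perfect matching $\pi$ of $[r]$. Call $\{s,t\}$ a \emph{demand pair} if $s\in T_i$ and $t\in T_{i'}$ for some $\{i,i'\}\in\pi$. There are $W$ demand pairs. The network $G$ routes one unit for all of them simultaneously, each through its own star, and hence so does $H$.

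Obtain $\ell'$ from $\bar\ell$ by doubling the length of every edge $uv$ for which $R(u)\cup R(v)$ contains a demand pair. A given edge is doubled with probability at most $\binom{2L}2/(r-1)\le1/L$. So we can fix $\pi$ such that $\cost(\ell')\le(1+1/L)\cost(\bar\ell)$.

Consider a demand pair $\{s,t\}$. If an edge was not doubled, then one of $\psi_s,\psi_t$ vanishes at both of its ends. Thus $\psi_s-\psi_t$ changes by at most $\ell'_e$ across every edge $e$, which gives $\dist_{\ell'}(s,t)\ge2(1-1/L)$. Since $H$ routes all $W$ pairs, \eqref{eq:dual} and \eqref{eq:avg} imply
\[
 2(1-1/L)W\le\cost(\ell')\le q(1+1/L)^2W .
\]
We conclude that $q\ge2(1-1/L)^3\ge2-6/L>2-\eta$.
\end{proof}

\section{The Extraction Method: The Dependence on $\eps$}\label{sec:eps}

\begin{theorem}\label{thm:eps}
There are absolute constants $c_0,C_0>0$ such that for all $k\ge2$ and $2^{-\sqrt k}\le\eps\le\frac12$,
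\[
 \size(k,1+\eps)\ge c_0\,\eps^{C_0/\log k}\cdot k^2/\eps^2 .
\]
\end{theorem}

Fix integers $h\ge2$ and $n\ge1$, and let $r=2h$. Take parts $T_1,\dots,T_r$ of size $n$, with indices modulo $r$. Let $G$ have one star for \emph{every} tuple in $\T=T_1\times\dots\times T_r$, with all capacities equal to $n^{-r}$. Throughout this section, $H$ is a sparsifier of $G$ of quality $1+\eps$ with $N$ vertices, and all implied constants are absolute.

Given weights $w:\T\to\R_+$ and a set $S\subseteq\T$, write $w(S)=\sum_{\tau\in S}w_\tau$ and define the demand
\[
 \dem^S=\sum_{\tau\in S}w_\tau\sum_{i\text{ odd}}\mathbf e_{\tau_i\tau_{i+1}}
 +\sum_{\tau\notin S}w_\tau\sum_{i\text{ even}}\mathbf e_{\tau_i\tau_{i+1}},
\]
where $i$ ranges over $[r]$ and $\mathbf e_{st}$ is a unit demand between $s$ and $t$. In words, the star $\tau$ has capacity $w_\tau$, and pairs up its terminals in one of two ways according to whether it belongs to $S$.

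\begin{lemma}[Extraction Lemma]\label{lem:extract}
There is $w:\T\to\R_+$, with at most $N$ nonzero values and with $w(\T)\ge1-O(h^3\eps)$, such that for every $S\subseteq\T$ some $\dem\in\D(H)$ satisfies $\|\dem-\dem^S\|_1\le20h\eps$.
\end{lemma}

Let $M=n^2$, and identify $\T$ with $[M]^h$ by regarding the pair $(\tau_{2j-1},\tau_{2j})$ as the $j$th coordinate of $\tau$. A \emph{box} is a set $A_1\times\dots\times A_h\subseteq[M]^h$. Let $\mu$ be the uniform probability measure on $\T$.

\begin{lemma}\label{lem:boxes}
For some $\gamma=O(h^4\eps)$, the weights of Lemma~\ref{lem:extract} satisfy
\begin{equation}\label{eq:boxes}
 w(\T)\ge1-\gamma,\qquad\text{and}\qquad w(S)\le\mu(S)+\gamma\quad\text{for every box }S.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:disc}
If $w:[M]^h\to\R_+$ has at most $N$ nonzero values and satisfies \eqref{eq:boxes} with $0<\gamma\le\frac1{16}$, then $N\ge\min\{M^h/8,\ M/(512\cdot36^h\gamma^2)\}$.
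\end{lemma}

We first derive the theorem, and then prove the three lemmas in order.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
If $\eps$ is bounded below by a constant, apply Theorem~\ref{thm:threshold} with $\eta=\frac12$. We may therefore assume that $\eps$ is sufficiently small, and hence that $k$ is sufficiently large. Set
\[
 h=1+\Big\lceil\frac{2\log(1/\eps)}{\log k}\Big\rceil,\qquad n=\Big\lfloor\frac k{2h}\Big\rfloor ,
\]
so that $G$ has at most $k$ terminals. From $h\le2+2\sqrt k/\log k$ we get $n\ge\sqrt k$, and thus $M^{h-1}\ge k^{h-1}\ge\eps^{-2}$. From $h\le2+2\log(1/\eps)$ we get $\gamma\le\frac1{16}$. The lemmas now give $N\ge2^{-O(h)}M/\eps^2\ge2^{-O(h)}k^2/\eps^2$. Finally, $2^{-h}\ge\frac14\eps^{2/\log k}$.
\end{proof}

\subsection{Proving the Extraction Lemma}

Let $\xi=h\eps$. Let $\delta^0_{st}$ be $2$ for terminals in the same part and $1$ otherwise. Giving all edges length $\frac12$ shows that $F_G(\delta^0)\le h$. So we can fix $\delta^0$-feasible lengths $\ell$ in $H$ with
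\begin{equation}\label{eq:costH}
 \cost(\ell)\le h+\xi .
\end{equation}
In this subsection, all capacities, lengths and distances refer to $H$ and $\ell$. We view an edge $e$ as a segment of length $\ell_e$, so that distances are defined also for points inside edges.

Consider the two disjoint perfect matchings $\pi_1=\{\{i,i+1\}:i\text{ odd}\}$ and $\pi_2=\{\{i,i+1\}:i\text{ even}\}$ of $[r]$. Extend them to a family $\M$ of at most $r^2$ perfect matchings that together contain every pair from $[r]$. For $\pi\in\M$, place demand $1/n^2$ between each $s\in T_i$ and $t\in T_j$ with $\{i,j\}\in\pi$. This demand has total value $h$, and $G$ routes it by letting every star pair up its terminals according to $\pi$. Fix a routing $f^\pi$ of it in $H$, given as a positive combination of simple paths.

\paragraph{Regular paths.}
Every path of $f^\pi$ has length at least $1$. Call it \emph{short} if its length is less than $1.05$. An edge is \emph{$\pi$-covered} if it lies on a short path of $f^\pi$. A path of $f^{\pi_1}$ or $f^{\pi_2}$ is \emph{regular} if it is short and, for every $\pi\in\M$, its edges that are not $\pi$-covered have total length less than $0.05$.

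\begin{claim}\label{cl:regular}
Each of $f^{\pi_1},f^{\pi_2}$ sends only $O(h^3\eps)$ flow along paths that are not regular.
\end{claim}

\begin{proof}
By \eqref{eq:costH}, each $f^\pi$ sends at most $20\xi$ along paths that are not short. Its short paths carry at least $h-20\xi$, so the $\pi$-covered edges contribute at least $h-20\xi$ to $\cost(\ell)$. The other edges contribute at most $21\xi$. Hence any feasible flow sends at most $420\xi$ along paths that have length $0.05$ or more on these other edges. Summing over $\pi\in\M$ bounds the irregular flow by $20\xi+420r^2\xi$.
\end{proof}

\paragraph{Balls around the terminals.}
For $0\le\rho<\frac12$, the balls $B_t(\rho)=\{v\in V(H):\dist(t,v)\le\rho\}$ around the terminals are disjoint. Let $\partial B$ denote the set of edges with exactly one end in $B$. We choose the radius by the usual ball-growing argument.

\begin{claim}\label{cl:balls}
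There is $\rho\in[0.4,0.45]$ with $\sum_{t\in T}c(\partial B_t(\rho))\le r+20\xi$.
\end{claim}

\begin{proof}
Denote the sum by $\Gamma(\rho)$. The flow $f^{\pi_1}$ sends $1/n$ out of each of the $rn$ balls, so $\Gamma(\rho)\ge r$ for all $\rho<\frac12$. With $\phi_t(v)=(\frac12-\dist(t,v))_+$, we have
\[
 \int_0^{1/2}\Gamma(\rho)\,d\rho=\sum_{e=uv}c_e\sum_t|\phi_t(u)-\phi_t(v)|\le\cost(\ell)\le\frac r2+\xi .
\]
To see the first inequality, note that at most one $\phi_t$ is positive at any vertex. If the inner sum has only one nonzero term, it is at most $\ell_e$. Otherwise it equals $1-\dist(s,u)-\dist(t,v)$ for some $s\ne t$, which is at most $\ell_e$ because $\dist(s,t)\ge1$. Thus the nonnegative function $\Gamma-r$ has average at most $20\xi$ on $[0.4,0.45]$.
\end{proof}

Fix this $\rho$ and write $B_t=B_t(\rho)$. For $\tau\in\T$, define
\[
 Z_\tau=\Big\{v\in V(H)\setminus\bigcup_tB_t:\ \dist(v,\tau_i)<1\text{ for all }i\in[r]\Big\}.
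\]
Terminals of the same part are at distance at least $2$, so the sets $Z_\tau$ are disjoint. In particular, at most $N$ of them are nonempty. The next claim is the key step.

\begin{claim}\label{cl:core}
Let $P$ be a regular path from $a\in T_i$ to $b\in T_j$. There are a tuple $\tau$ with $\tau_i=a$ and $\tau_j=b$, and a subpath of $P$ from $B_a$ to $B_b$ with at least two edges, all of whose internal vertices lie in $Z_\tau$.
\end{claim}

\begin{proof}
We use the following observation repeatedly.
\begin{quote}
$(*)$ If a short path of some $f^\pi$ has a point within distance $0.45$ of a terminal $t$, then $t$ is one of its endpoints.
\end{quote}
Otherwise both endpoints would be at distance at least $0.55$ from that point, and the path would have length at least $1.1$.

Let $P'$ be a minimal subpath of $P$ from $B_a$ to $B_b$. By minimality and $(*)$, its internal vertices lie outside all balls. Suppose $P'$ is a single edge. Its length is at least $1-2\rho\ge0.1$, so by regularity it is both $\pi_1$-covered and $\pi_2$-covered. By $(*)$, both $f^{\pi_1}$ and $f^{\pi_2}$ then have a path with endpoints $a,b$. This is impossible, since $\pi_1$ and $\pi_2$ are disjoint. Hence $P'$ has at least two edges.

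Define the \emph{position} of a point of $P$ as the length of $P$ from $a$ to that point. An internal vertex of $P'$ is at distance more than $0.4$ from both $a$ and $b$, and $P$ is short. Therefore its position lies in $(0.4,0.65)$, and it is within distance $0.65$ of both $a$ and $b$.

Now fix $l\in[r]\setminus\{i,j\}$, and choose $\pi\in\M$ containing $\{i,l\}$. By regularity, some point $z$ of $P$ with position in $[0.4,0.45]$ lies on a $\pi$-covered edge, and so on a short path $Q$ of $f^\pi$. By $(*)$, one endpoint of $Q$ is $a$. The other endpoint is then a terminal of $T_l$, which we call $\tau_l$. We have $\dist(a,z)\ge1-\dist(z,b)>0.35$, and since $Q$ is short, $\dist(z,\tau_l)<0.7$. Comparing positions, every internal vertex of $P'$ is within distance $0.25$ of $z$, and hence within distance $0.95$ of $\tau_l$. Doing this for each $l$ defines the required tuple.
\end{proof}

For every regular path fix such a subpath. Call it the \emph{core} of the path, and call $\tau$ its \emph{label}.

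\paragraph{Defining the weights.}
Let $x_{\tau,i}$ be the flow on regular paths between $T_i$ and $T_{i+1}$ with label $\tau$, taken in $f^{\pi_1}$ for odd $i$ and in $f^{\pi_2}$ for even $i$. All these paths join $\tau_i$ and $\tau_{i+1}$. Set
\[
 w_\tau=\min_{i\in[r]}x_{\tau,i}.
\]
If $w_\tau>0$ then $Z_\tau\ne\emptyset$, so $w$ has at most $N$ nonzero values.

Let $\kappa_{\tau,i}$ be the total capacity of the edges between $B_{\tau_i}$ and $Z_\tau$. Each core counted in $x_{\tau,i-1}$ or in $x_{\tau,i}$ uses such an edge, so each of these two numbers is at most $\kappa_{\tau,i}$. Consequently,
\[
 x_{\tau,1}-w_\tau\le\sum_i|x_{\tau,i}-x_{\tau,i-1}|\le\sum_i(2\kappa_{\tau,i}-x_{\tau,i}-x_{\tau,i-1})=2\sum_i(\kappa_{\tau,i}-x_{\tau,i}).
\]
Claim~\ref{cl:balls} gives $\sum_{\tau,i}\kappa_{\tau,i}\le r+20\xi$. Claim~\ref{cl:regular} gives $\sum_{\tau,i}x_{\tau,i}\ge r-O(h^3\eps)$ and $\sum_\tau x_{\tau,1}\ge1-O(h^3\eps)$. Summing the displayed inequality over $\tau$ yields $w(\T)\ge1-O(h^3\eps)$.

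\paragraph{Routing the demand.}
Fix $S\subseteq\T$. Take the cores with label $\tau$ from $f^{\pi_1}$ if $\tau\in S$, and from $f^{\pi_2}$ if $\tau\notin S$. Scale down their flow so that, for each $\tau$, each of the $h$ pairs involved carries exactly $w_\tau$. An edge of a core with label $\tau$ has one end in $Z_\tau$, and its other end in $Z_\tau$ or in a ball. So cores with different labels share no edge, while the chosen cores with the same label come from a single feasible flow. The chosen cores thus respect all capacities, and they use no edge inside a ball.

It remains to connect the cores to the terminals. For $t\in T$, follow each path of $f^{\pi_1}$ with endpoint $t$ until it first leaves $B_t$. Let $g_t(e)\le c_e$ be the amount of flow that leaves through $e\in\partial B_t$. These amounts add up to $r$ over all $t$ and $e$, so by Claim~\ref{cl:balls},
\[
 \sum_t\sum_{e\in\partial B_t}\big(c_e-g_t(e)\big)\le20\xi .
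\]
Hence, by discarding at most $20\xi$ flow from the chosen cores, we can ensure that they load each $e\in\partial B_t$ by at most $g_t(e)$. The flow of the cores that end in $B_t$ through $e$ can now be continued to $t$, along the initial segments of the paths counted in $g_t(e)$. These segments lie inside the balls and respect the capacities there, being parts of $f^{\pi_1}$. The result is a feasible flow in $H$ that routes all of $\dem^S$ except for a total of at most $20\xi$. This proves Lemma~\ref{lem:extract}. \qed

\subsection{Testing the Weights on Boxes}

\begin{proof}[Proof of Lemma~\ref{lem:boxes}]
Let $S=A_1\times\dots\times A_h$, where $A_j\subseteq T_{2j-1}\times T_{2j}$. Define $\delta$ as follows, for $j\in[h]$. A pair in $T_{2j-1}\times T_{2j}$ gets the value $2$ if it is in $A_j$, and $\frac32$ if not. A pair in $T_{2j}\times T_{2j+1}$ gets $2-\frac1{2h}$. All other pairs get $0$.

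We assign lengths $\lambda_1,\dots,\lambda_r$ to the edges of each star $\tau$ of $G$. If $\tau\in S$, all of them are $1$, with sum $2h$. If $\tau\notin S$, shift the indices cyclically by an even amount so that $(\tau_1,\tau_2)\notin A_1$, and set
\[
 \lambda_{2j}=\frac{h+j-1}{2h},\qquad\lambda_{2j+1}=\frac{3h-j}{2h}\qquad(j\in[h]),
\]
where $\lambda_1=\lambda_{2h+1}=1$. Then $\lambda_{2j}+\lambda_{2j+1}=2-\frac1{2h}$ for all $j$, while $\lambda_1+\lambda_2=\frac32$ and $\lambda_{2j-1}+\lambda_{2j}=2$ for $j\ge2$. All these lengths are at least $\frac12$, and their sum is $2h-\frac12$. By Lemma~\ref{lem:local},
\[
 F_G(\delta)\le2h-\tfrac12+\tfrac12\mu(S)\le 2h.
\]
On the other hand, Lemma~\ref{lem:extract} and $\|\delta\|_\infty\le2$ give
\[
 F_H(\delta)\ge\ip{\delta}{\dem^S}-40h\eps=\big(2h-\tfrac12\big)w(\T)+\tfrac12w(S)-40h\eps .
\]
Combining these with $F_H(\delta)\le(1+\eps)F_G(\delta)$ and $w(\T)\ge1-O(h^3\eps)$, we get $w(S)\le\mu(S)+O(h^4\eps)$.
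\end{proof}

\subsection{The Discrepancy Bound}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
Assume $N\le M^h/8$ and let $\Delta=w-\mu$. \emph{Slice} $i$ is the set of points of $[M]^h$ with first coordinate $i$, and $\Delta_i$ is the restriction of $\Delta$ to it. We bound $\sum_i\|\Delta_i\|_2$ from both sides.

Let $A\subseteq[M]$ index the slices of weight less than $1/(2M)$. The remaining slices form a box, so \eqref{eq:boxes} gives $-2\gamma\le\Delta(A\times[M]^{h-1})\le-|A|/(2M)$. Thus $|A|\le4\gamma M\le M/4$. At least $M/2$ slices contain at most $2N/M$ points of the support of $w$, and at least $M/4$ of these slices are outside $A$. In each such slice, the support of $w$ has weight at least $1/(2M)$, and has $\mu$-measure at most $2N/M^{h+1}\le1/(4M)$. By Cauchy--Schwarz on this support,
\begin{equation}\label{eq:slices}
 \sum_i\|\Delta_i\|_2\ge\frac M4\cdot\frac{1/(4M)}{\sqrt{2N/M}}=\frac1{16}\sqrt{\frac M{2N}} .
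\end{equation}

Next choose $y^2,\dots,y^h\in\{-1,1\}^M$ independently and uniformly, and let
\[
 Y_i=\sum_{i_2,\dots,i_h}\Delta(i,i_2,\dots,i_h)\,y^2_{i_2}\cdots y^h_{i_h}.
\]
This is a polynomial of degree $h-1$ in independent signs, with $\EX Y_i^2=\|\Delta_i\|_2^2$. Bonami's inequality \cite{Bonami70} states that $\EX Y_i^4\le9^{h-1}(\EX Y_i^2)^2$. With H\"older's inequality $\EX Y_i^2\le(\EX|Y_i|)^{2/3}(\EX Y_i^4)^{1/3}$, it yields $\EX|Y_i|\ge3^{1-h}\|\Delta_i\|_2$. Fix signs for which $\sum_i|Y_i|\ge3^{1-h}\sum_i\|\Delta_i\|_2$, and choose $y^1\in\{-1,1\}^M$ with $y^1_iY_i=|Y_i|$.

The vectors $y^1,\dots,y^h$ partition $[M]^h$ into at most $2^h$ boxes, on each of which $y^1_{i_1}\cdots y^h_{i_h}$ is constant. Summing over these boxes $S$ and using \eqref{eq:boxes},
\[
 \sum_i|Y_i|\le\sum_S|\Delta(S)|=2\sum_S\Delta(S)_+-\Delta([M]^h)\le(2^{h+1}+1)\gamma\le3\cdot2^h\gamma .
\]
Hence $\sum_i\|\Delta_i\|_2\le6^h\gamma$. Comparing with \eqref{eq:slices} gives $N\ge M/(512\cdot36^h\gamma^2)$.
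\end{proof}

\end{document}
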